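\documentclass[leqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\N{{\mathbb N}}
\def\O{\mathcal O}
\def\HH{\mathcal H}
\def\VV{\mathcal V}
\def\ee{{\rm e}}
\def\lin{{\rm lin}}
\def\sF{{\sf F}}
\def\sR{{\sf R}}
\def\le{\leqslant}
\def\ge{\geqslant}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}

\begin{document}

\title[Scattering for the nonlinear Landau--Zener system]{Complete scattering theory for the nonlinear Landau--Zener system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the nonlinear Landau--Zener system on an arbitrary Hilbert space, with a possibly unbounded coupling operator. We prove that every solution scatters, up to a nonlinear phase. Carles and Fermanian-Kammerer showed that in finite dimension this phase is asymptotically linear in time. We prove that this holds for all data in the form domain of the coupling, and fails generically below that regularity. On the form domain, the wave operators are homeomorphisms. We also compute the first order term of the scattering operator with respect to the nonlinearity. For the cubic two-level model, this gives an explicit correction to the Landau--Zener probability, for every value of the coupling.
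\end{abstract}
\maketitle

\section{Introduction}

\subsection{Physical motivation}

When two energy levels $\pm s$ are coupled by a constant $z$ and swept through their crossing, a system prepared in one of the uncoupled states remains there with probability $\ee^{-\pi z^2}$. This formula is due to Landau \cite{La} and Zener \cite{Ze}; see \cite{Ha,Jo} for proofs in more general adiabatic settings. In normal forms for eigenvalue crossings of partial differential equations, the constant $z$ is replaced by an operator \cite{CdV,FG}.

For a Bose--Einstein condensate in an accelerated lattice or in a double well, the two levels also depend on their populations \cite{WN,ZG}. Tunneling then becomes asymmetric \cite{JL}, and adiabaticity may break down \cite{Liu}. The physics literature provides asymptotics for fast and slow sweeps \cite{Ga,Liu}, as well as approximate formulas fitted to numerical data \cite{Is}.

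The mathematical scattering theory of this model was initiated by Carles and Fermanian-Kammerer \cite{CF}. Later works treat coherent states with a weak nonlinearity \cite{Hari} and nonlinear adiabatic theorems on bounded time intervals \cite{FJ}. To our knowledge, the large time results of \cite{CF} have not been improved since. Our aim is to find their exact range of validity, and to complete them.

\subsection{Mathematical setting}

Let $\HH$ be a complex Hilbert space and $G$ a closed, densely defined operator on $\HH$. We consider
\begin{equation}\label{eq:NL}
-i\partial_s u=(sJ+K)u+\delta F(u)u,\qquad u(0)=u_0\in\HH^2,
\end{equation}
where $\delta\in\R$,
\[
J=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
K=\begin{pmatrix}0&G\\G^*&0\end{pmatrix},\qquad F(u)=\diag\big(F_1(u),F_2(u)\big),
\]
and $F_j(u)=f_j(\|u_1\|^2,\|u_2\|^2)$ with $f_j\in C^2(\R^2;\R)$. The operator $K$ is self-adjoint. As in \cite[Lemma~1.1]{CF}, Duhamel's formula yields a unique global solution $u\in C(\R;\HH^2)$. Its norm is conserved, and it depends continuously on $u_0$. We normalize the data, and set, for $\gamma\ge0$,
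\[
\Sigma^\gamma=\{u\in D(|K|^\gamma)\ :\ \|u\|=1\}.
\]
This is a complete metric space for the graph norm of $|K|^\gamma$. Thus $\Sigma^0$ is the whole unit sphere, and $\Sigma^{1/2}$ consists of the data of finite energy, for which the quadratic form $\langle Ku,u\rangle$ is defined.

\begin{notation}
We write $\langle s\rangle=\sqrt{1+s^2}$, and a dot stands for $\partial_s$. Constants $C$ may depend on $f_1$, $f_2$ and on an upper bound for $|\delta|$. Further dependence is indicated by a subscript, or stated in the text.
\end{notation}

\subsection{Scattering}

The oscillations of the linear system are described by
\[
\Phi(s)=\diag\big(\varphi(s,GG^*),-\varphi(s,G^*G)\big),\qquad
\varphi(s,\lambda)=\frac{s^2}2+\frac\lambda2\ln|s|.
\]
The main result of \cite{CF} (Theorem~1.3 there) assumes that $\dim\HH<\infty$ and that $u_0$ is spectrally localized in $\{|K|\le R\}$. It provides $\alpha,\omega\in\HH^2$ such that
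\begin{align}
u(s)&=\ee^{is\delta F(\alpha)+i\Phi(s)}\alpha+o(1)\quad\text{as }s\to-\infty,\label{eq:as-}\\
u(s)&=\ee^{is\delta F(\omega)+i\Phi(s)}\omega+o(1)\quad\text{as }s\to+\infty,\label{eq:as+}
\end{align}
with remainders $\O_R(1/|s|)$. In infinite dimension, \cite[Remark~1.5]{CF} gives an approximate version, still for localized data. Wave operators are constructed in \cite[Proposition~1.6]{CF} up to an undetermined relative phase $\phi$ between the two components, and whether $\phi$ can be nonzero is left open.

Our first result requires no assumption on $\HH$, $G$ or $u_0$.

\begin{theorem}\label{th:all}
For every $u_0\in\Sigma^0$, there exist unique $\nu^\pm\in\Sigma^0$ such that
\[
\Big\|u(s)-\exp\Big(i\delta\int_0^sF(u(t))dt+i\Phi(s)\Big)\nu^\pm\Big\|\longrightarrow0\quad\text{as }s\to\pm\infty.
\]
In particular, the populations $\|u_j(s)\|^2$ converge. The two maps $u_0\mapsto\nu^\pm$ are continuous from $\Sigma^0$ onto $\Sigma^0$.
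\end{theorem}

A phase correction depending on the solution itself is familiar from long range scattering for the nonlinear Schr\"odinger equation \cite{HN}. For data of finite energy, it can be expressed through the scattering state.

\begin{theorem}\label{th:energy}
$1.$ For every $u_0\in\Sigma^{1/2}$, there exist unique $\alpha,\omega\in\Sigma^{1/2}$ satisfying \eqref{eq:as-}--\eqref{eq:as+}. The spectral measures of $|K|$ associated with $u_0$, $\alpha$ and $\omega$ coincide. If $u_0\in\Sigma^2$, the remainders are $\O(1/|s|)$, uniformly for bounded $\|K^2u_0\|$.

$2.$ For every $\gamma\ge1/2$, the maps $u_0\mapsto\alpha$ and $u_0\mapsto\omega$ are homeomorphisms of $\Sigma^\gamma$ onto itself.
\end{theorem}

Hence one may always take $\phi=0$ in \cite[Proposition~1.6]{CF}, and the scattering operator $S_\delta:\alpha\mapsto\omega$ is a well-defined homeomorphism of $\Sigma^\gamma$, for every $\gamma\ge1/2$ and every $\delta$. If $G$ is bounded, Theorem~\ref{th:energy} covers all data. Otherwise, the exponent $1/2$ cannot be lowered.

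\begin{theorem}\label{th:sharp}
Assume that $G$ is unbounded, that $\delta\ne0$, and that one of the functions $r\mapsto f_j(r,1-r)$ is constant on no subinterval of $[0,1]$. Let $0\le\gamma<1/2$. The set of data $u_0\in\Sigma^\gamma$ for which \eqref{eq:as+} holds with some $\omega\in\HH^2$ is meagre in $\Sigma^\gamma$. The same is true for \eqref{eq:as-}.
\end{theorem}

\begin{remark}
For $G=\partial_x-x$ on $L^2(\R)$, one of the model couplings listed in \cite{CF}, the threshold is $u_0\in H^{1/2}$ with $|x|^{1/2}u_0\in L^2$. Below the threshold only Theorem~\ref{th:all} is available, and we make no claim on the injectivity of $u_0\mapsto\nu^\pm$.
\end{remark}

We turn to the comparison with the linear system. Let $U(s)$ be its propagator, with $U(0)={\rm Id}$. The strong limits $W_\pm=\lim_{s\to\pm\infty}U(s)^{-1}\ee^{i\Phi(s)}$ exist and are unitary (see \cite{FG}, or Theorem~\ref{th:all} with $\delta=0$), and $S^\lin=W_+^{-1}W_-$. By \cite[Theorem~1.9]{CF}, $S_\delta=S^\lin+\O_R(\delta)$ in finite dimension. The first order term is identified there only when $F_1=F_2$, a case in which the populations do not feel the nonlinearity. We obtain it in general.

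\begin{theorem}\label{th:dev}
Assume that $f_1,f_2\in C^3$. For $\alpha\in\Sigma^2$, set $u^\lin(s)=U(s)W_-\alpha$, $F^-=F(\alpha)$, $F^+=F(S^\lin\alpha)$, and
\[
\Lambda^\pm=\int_{\R_\pm}U(s)^{-1}\big(F(u^\lin(s))-F^\pm\big)U(s)\,ds,\qquad m^\pm=\frac{F_1^\pm-F_2^\pm}2.
\]
The integrals converge strongly on $D(K)$. Uniformly for $|\delta|\le1$ and bounded $\|K^2\alpha\|$, we have in $\HH^2$
\[
S_\delta(\alpha)=S^\lin\alpha+i\delta\,W_+^{-1}\big(\Lambda^++\Lambda^-+(m^--m^+)K\big)W_-\alpha+\O(\delta^2).
\]
\end{theorem}

For the cubic model of \cite{WN}, the correction to the transition probability can be evaluated. Let
\begin{equation}\label{eq:cj}
b_l=4^{-l}\binom{2l}{l},\qquad c_j=\sum_{l=0}^{j-1}(2l+1)\,b_l\,b_{j-1-l}^2.
\end{equation}

\begin{theorem}\label{th:formula}
Let $\HH=\C$, $G=z>0$ and $F(u)=(|u_1|^2-|u_2|^2)J$. If $\alpha=(1,0)$, then $\omega=S_\delta(\alpha)$ satisfies
\[
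|\omega_1|^2=\ee^{-\pi z^2}-\delta\sqrt\pi\,z^2\ee^{-\pi z^2}\big(1-\ee^{-\pi z^2}\big)\sum_{j\ge1}\frac{c_j}{j}\,\frac{2j+z^2}{4j^2+z^4}+\O_z(\delta^2).
\]
If $\alpha=(0,1)$, the same formula gives $|\omega_2|^2$, with $\delta$ replaced by $-\delta$.
\end{theorem}

\begin{remark}
All the terms of the series are positive, so the asymmetry observed in \cite{JL} is present at first order for every $z>0$. The sum tends to $2$ as $z\to0$, and it is equivalent to $4\ln z/(z\sqrt\pi)$ as $z\to\infty$ (see the appendix). The coefficient of $\delta$ thus behaves like $-2\pi^{3/2}z^4$ and $-4z\,\ee^{-\pi z^2}\ln z$, respectively. Garanin \cite{Ga} studied the same first order perturbation formally, in these two limits. The first equivalent agrees with his formula (26); the second has an extra logarithm compared with his formula (39). Our remainder estimate is for fixed $z$, and does not address the adiabatic limit.
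\end{remark}

Section~\ref{sec:prelim} contains a reduction to a family of two-level systems, and two technical lemmas. Scattering states are constructed in Section~\ref{sec:scat}. For general data the populations need not be differentiable in time, and we replace the integrations by parts of \cite{CF} with a polynomial approximation of the nonlinearity. For data of finite energy we use the energy balance. The proofs of Theorems~\ref{th:all} and~\ref{th:energy} are completed in Section~\ref{sec:wave}. Theorem~\ref{th:sharp} is proved in Section~\ref{sec:sharp}, and Theorems~\ref{th:dev} and~\ref{th:formula} in Section~\ref{sec:dev}. An integral of Coulomb functions is evaluated in the appendix.

\section{Preparation of the proofs}\label{sec:prelim}

\subsection{Reduction to two-level systems}

If $u$ solves \eqref{eq:NL}, then $Ju(-s)$ solves the same equation with $-\delta$ in place of $\delta$. It is therefore enough to study $s\to+\infty$, and we write $\nu=\nu^+$.

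Let $G=\mathcal I|G|$ be the polar decomposition of $G$, and $\pi_0$ the orthogonal projector onto $\ker G^*$. Set $\widetilde\HH=\HH\oplus\ker G^*$ and $\widetilde G=|G|\oplus0$. The map
\[
u\mapsto(\mathcal I^*u_1\oplus\pi_0u_1,\ u_2\oplus0)
\]
is an isometry of $\HH^2$ into $\widetilde\HH^2$, which intertwines $J,K$ with their analogues $\widetilde J,\widetilde K$. The orthogonal complement of its range lies in $\ker\widetilde K$ and is stable under $\widetilde J$. On this complement the flow only multiplies each component by a phase, so a solution lies in the range if and only if its scattering states do. By the spectral theorem we may thus assume, except in Section~\ref{sec:sharp}, that
\[
\HH=L^2(Z,d\zeta),\qquad K=zX,\qquad X=\begin{pmatrix}0&1\\1&0\end{pmatrix},
\]
where $z=z(\zeta)\ge0$ is a measurable function. Then $\Phi(s)=\varphi(s,z^2)J$.

On the unit sphere, $F(u)=\sF(n)$ depends only on $n=\langle Ju,u\rangle\in[-1,1]$, with $\sF_j(n)=f_j(\frac{1+n}2,\frac{1-n}2)$. Following \cite{CF}, we split
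\[
\delta\sF(n)=M(n)+m(n)J,\qquad M,m\in C^2(\R;\R).
\]
Given a solution, set $n(s)=\langle Ju(s),u(s)\rangle$ and $g(s)=m(n(s))$. Then
\[
u(s,\zeta)=\ee^{i\int_0^sM(n(t))dt}\,|u_0(\zeta)|\,v(s,\zeta),
\]
where $v(s,\zeta)$ is a unit vector of $\C^2$ which solves
\begin{equation}\label{eq:v}
-i\dot v=\big((s+g(s))J+zX\big)v.
\end{equation}
In particular, the probability measure $d\mu=|u(s,\zeta)|^2d\zeta$ does not depend on $s$. The Bloch vector $(x,y,p)$, defined by $x+iy=2\overline v_1v_2$ and $p=|v_1|^2-|v_2|^2$, has length one and satisfies
\begin{equation}\label{eq:bloch}
\dot x=2(s+g)y,\qquad \dot y=-2(s+g)x+2zp,\qquad \dot p=-2zy.
\end{equation}
Moreover, $n(s)=\int p\,d\mu$.

We call a family of unit vectors \emph{$\gamma$-tight} if $\int_{z>R}z^{2\gamma}d\mu\to0$ as $R\to\infty$, uniformly over the family. A sequence converges in $\Sigma^\gamma$ if and only if it is $\gamma$-tight and converges in $\HH^2$.

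\subsection{Technical results}

For $\sigma>0$, define the following functions of $(\sigma,z)$:
\[
\rho=\sqrt{\sigma^2+z^2},\qquad\theta=\arctan\frac z\sigma,\qquad
\sR=\ee^{\theta L/2},\qquad\text{where } L=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\]
We omit the variable $z$. The rotation $\sR$ satisfies
\begin{equation}\label{eq:frame}
\sR^{-1}(\sigma J+zX)\sR=\rho J,\quad\ \sR^{-1}J\sR=J\cos\theta-X\sin\theta,\quad\ \sR^{-1}\partial_\sigma\sR=-\frac z{2\rho^2}L.
\end{equation}
Since $|\rho-\sigma-z^2/(2\sigma)|\le z^4/(8\sigma^3)$, there is a primitive $\psi$ of $\rho$ with
\begin{equation}\label{eq:psi}
|\psi(\sigma)-\varphi(\sigma,z^2)|\le\frac{z^4}{16\sigma^2}.
\end{equation}

The first lemma concerns \eqref{eq:v} with a given decaying function $g$. For $g\in C^1([T,\infty);\R)$ whose integral converges at infinity, set
\[
\|g\|_T=\sup_{s\ge T}\big(s|g(s)|+|\dot g(s)|\big),\qquad[g]_T=\sup_{s\ge T}\Big|\int_s^\infty g\Big|.
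\]
As in \cite{CF}, we diagonalize along $s+g(s)$. What matters here is the uniformity in $z$.

\begin{lemma}\label{lem:lin}
Let $A\ge1$, $T\ge2A$ and $\|g\|_T\le A$. For each $z\ge0$, equation \eqref{eq:v} has a unique matrix solution $\VV_g$ such that $\ee^{-i\varphi(s,z^2)J}\VV_g(s)\to{\rm Id}$ as $s\to+\infty$. It is unitary. If also $\|\widetilde g\|_T\le A$, then for $s\ge T$,
\begin{equation}\label{eq:stab}
|\VV_g(s)-\VV_{\widetilde g}(s)|\le C_A\Big([g-\widetilde g]_T+\|g-\widetilde g\|_T\min\Big(1,\frac{1+z}T\Big)\Big).
\end{equation}
Finally, $U_+(s):=U(s)W_+=\VV_0(s)$ satisfies, for $s\ge1$,
\begin{equation}\label{eq:U+}
|U_+(s)-\ee^{i\varphi(s,z^2)J}|\le\frac{z+z^2}s,\qquad|U_+(s)^{-1}JU_+(s)-J|\le\frac{2z}s.
\end{equation}
\end{lemma}

\begin{proof}
Note that $|g|\le1/2$. We have $\partial_\sigma\rho=\cos\theta$, which is monotone with values in $[0,1]$, and $|\partial_\sigma^2\rho|\le1/\sigma$. By Abel's test,
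\[
\Psi(s)=\psi(s)-\int_s^\infty\big(\rho(t+g(t))-\rho(t)\big)dt
\]
is well defined. The same facts show that the phases associated with $g$ and $\widetilde g$ satisfy
\[
|\Psi-\widetilde\Psi|\le2[g-\widetilde g]_T+C_A\|g-\widetilde g\|_T/T.
\]
Write $\VV_g=\sR(s+g)\ee^{i\Psi J}w$. By \eqref{eq:frame}, the equation becomes
\[
\dot w=Bw,\qquad B=\frac{z(1+\dot g)}{2\rho(s+g)^2}\,\ee^{-i\Psi J}L\,\ee^{i\Psi J}.
\]
The matrix $B$ is skew-adjoint and $|B|\le C_Az/(s^2+z^2)$. Since
\[
\int_T^\infty\frac{z\,ds}{s^2+z^2}\le\min\Big(\frac\pi2,\frac zT\Big),
\]
there is a unique solution with $w(\infty)={\rm Id}$. By unitarity, $|w-\widetilde w|\le\int_T^\infty|B-\widetilde B|$. We also have
\[
|B-\widetilde B|\le C_A\frac z{s^2+z^2}\big(\|g-\widetilde g\|_T+[g-\widetilde g]_T\big),\qquad
|\sR(s+g)-\sR(s+\widetilde g)|\le\frac{C}{T}\|g-\widetilde g\|_T,
\]
and \eqref{eq:stab} follows. When $g=0$, both $|\sR-{\rm Id}|$ and $|w-{\rm Id}|$ are at most $z/(2s)$. Together with \eqref{eq:psi} and $\min(2,z^4/(16s^2))\le z^2/s$, this gives \eqref{eq:U+}.
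\end{proof}

The second lemma is a variant of van der Corput's estimate. We use the submultiplicative norm $\|a\|_{1,\infty}=\|a\|_{L^\infty}+\|\dot a\|_{L^\infty}$.

\begin{lemma}\label{lem:vdc}
Let $T\ge1$, let $I$ be an interval of length at most $T$, and let $\chi\in C^2(I;\R)$ satisfy $|\ddot\chi|\ge1$. For all $a\in C^1(I)$,
\[
\Big|\int_Ia\,\ee^{i\chi}\Big|\le C\sqrt T\,\|a\|_{1,\infty}.
\]
\end{lemma}

\begin{proof}
The set $\{|\dot\chi|\le\sqrt T\}$ is an interval of length at most $2\sqrt T$. On each of the (at most two) remaining intervals, $1/\dot\chi$ is monotone and bounded by $T^{-1/2}$. An integration by parts bounds the integral there by $T^{-1/2}(3\|a\|_{L^\infty}+T\|\dot a\|_{L^\infty})$.
\end{proof}

\section{Existence of scattering states}\label{sec:scat}

\subsection{A non-resonance estimate}

For $s\ge1$, write $v=\sR(s)\ee^{i\psi(s)J}w$. By \eqref{eq:frame},
\begin{equation}\label{eq:w}
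\dot w=ig\cos\theta\,Jw+\ee^{-i\psi J}\Big(-ig\sin\theta\,X+\frac z{2\rho^2}L\Big)\ee^{i\psi J}w,
\end{equation}
where all functions are evaluated at $\sigma=s$. For fixed $z$, the term containing $X$ behaves like $g(s)s^{-1}\ee^{\pm is^2}$. Its integral could diverge if $g$ contained a component oscillating like $\ee^{\mp is^2}$. The next proposition excludes this, without any control of $\dot g$.

\begin{proposition}\label{prop:nonres}
There exist functions $e_k:\R_+\to\R_+$, $k\in\N$, depending only on $m$, with the following properties. The series $\sum_ke_k$ is bounded on $\R_+$ and converges uniformly on bounded sets. For every $u_0\in\Sigma^0$, every interval $I\subset[2^k,2^{k+1}]$ and every $a\in C^1(I)$,
\[
2^{-k}\Big|\int_Ig(s)a(s)\ee^{\pm is^2}ds\Big|\le\|a\|_{1,\infty}\int e_k(z)\,d\mu.
\]
\end{proposition}

\begin{proof}
\emph{Step 1: structure of $n$.} By \eqref{eq:w}, $|\dot w|\le C$ uniformly in $\zeta$. By \eqref{eq:frame},
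\[
p=a_0+a_+\ee^{2i\psi}+a_-\ee^{-2i\psi},\quad\ a_0=(|w_1|^2-|w_2|^2)\cos\theta,\quad\ a_+=\overline a_-=-w_1\overline w_2\sin\theta.
\]
Hence, on $[1,\infty)$ and uniformly in $\zeta$,
\begin{equation}\label{eq:amp}
\|a_0\|_{1,\infty}+\|a_\pm\|_{1,\infty}\le C,\qquad|a_0|+2|a_+|\le1,\qquad2|a_+|\le\min(1,z/s).
\end{equation}

\emph{Step 2: decomposition of $m$.} We use three classical facts (see \cite{DL}). By Jackson's theorem, $m$ can be approximated on $[-2,2]$ within $Cd^{-2}$ by a polynomial of degree at most $d$. By Bernstein's inequalities, a polynomial $Q$ of degree at most $d$ satisfies
\[
\sup_{[-1,1]}|Q'|\le d\sup_{[-2,2]}|Q|,\qquad\sup_{\xi\in\C,\ |\xi|\le1}|Q(\xi)|\le(1+\sqrt2)^d\sup_{[-1,1]}|Q|.
\]
Taking differences of successive approximations, we get $m=\sum_{j\ge0}Q_j$ on $[-1,1]$, where $\deg Q_j\le2^j$,
\begin{equation}\label{eq:Q}
\sup_{[-1,1]}|Q_j|\le C4^{-j},\qquad\sup_{[-1,1]}|Q_j'|\le C2^{-j},
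\end{equation}
and the moduli of the coefficients of $Q_j$ have sum at most $C3^{2^j}$.

\emph{Step 3: estimate of one piece.} Let $T=2^k$, $d=2^j$ and $\|a\|_{1,\infty}\le1$. On $[T,2T]$, set
\[
n^\sharp=\int\Big(a_0+{\bf 1}_{z>4dT}\big(a_+\ee^{2i\psi}+a_-\ee^{-2i\psi}\big)\Big)d\mu.
\]
By \eqref{eq:amp}, $n^\sharp$ takes values in $[-1,1]$. By \eqref{eq:amp} and \eqref{eq:Q},
\begin{equation}\label{eq:low}
|Q_j(n)-Q_j(n^\sharp)|\le C2^{-j}\int_{z\le4dT}\min(1,z/T)\,d\mu.
\end{equation}
For $z>4dT$ we have $0\le\ddot\psi=s/\rho\le1/(2d)$. Therefore, if $l\le d$, the power $(n^\sharp)^l$ is the integral, with respect to the probability measure $\mu^{\otimes l}$, of a sum of $3^l$ terms $b\,\ee^{i\chi}$ with $\|b\|_{1,\infty}\le C^l$ and $|\ddot\chi|\le1$. Lemma~\ref{lem:vdc} applies to each phase $\chi\pm s^2$. Summing over $l$, and comparing with the trivial bound from \eqref{eq:Q}, we find a constant $C_1\ge1$ such that
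\begin{equation}\label{eq:high}
\frac1T\Big|\int_IQ_j(n^\sharp)\,a\,\ee^{\pm is^2}ds\Big|\le C\min\big(4^{-j},2^{-k/2}C_1^{2^j}\big).
\end{equation}

\emph{Step 4: summation.} By \eqref{eq:low} and \eqref{eq:high}, the announced estimate holds with
\[
e_k(z)=C\sum_{j\ge0}\Big(2^{-j}\,{\bf 1}_{z\le2^{j+k+2}}\min(1,2^{-k}z)+\min\big(4^{-j},2^{-k/2}C_1^{2^j}\big)\Big).
\]
Fix $j$ and sum over $k$. The first term contributes at most $(j+4)2^{-j}$, since at most $j+2$ integers $k$ satisfy $2^k<z\le2^{j+k+2}$. The second contributes at most $C2^j4^{-j}$, since the minimum is attained by its second argument as soon as $k\ge C2^j$. Both bounds are summable in $j$. The convergence is uniform for bounded $z$, because the first term is at most $2^{-j-k}z$ and the second does not depend on $z$.
\end{proof}

\subsection{General data}

For $s\ge1$, set
\[
\nu(s)=\exp\Big(-i\Phi(s)-i\delta\int_0^sF(u(t))dt\Big)u(s)=|u_0|\,\ee^{-i(\varphi(s,z^2)+\int_0^sg)J}v(s).
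\]

\begin{proposition}\label{prop:nu}
As $s\to+\infty$, $\nu(s)$ converges pointwise on $Z$ and in $\HH^2$ to a limit $\nu$, with $|\nu(\zeta)|=|u_0(\zeta)|$. The convergence in $\HH^2$ is uniform over $0$-tight families of data, and $u_0\mapsto\nu$ is continuous on $\Sigma^0$.
\end{proposition}

\begin{proof}
Let $z\le R$, $\Psi=\psi+\int_0^sg$ and $\widetilde w=\ee^{-iJ\int_0^sg}w$. By \eqref{eq:psi}, $\nu(s)=|u_0|(\widetilde w+\O_R(1/s))$. By \eqref{eq:w},
\[
\partial_s\widetilde w_1=\frac{g(s)}s\,a(s)\ee^{-is^2}+\O_R(s^{-2}),\qquad a=-is\sin\theta\;\ee^{is^2-2i\Psi}\,\widetilde w_2,
\]
and $\widetilde w_2$ satisfies a similar equation with $\ee^{is^2}$. The functions $s\sin\theta$ and $\widetilde w$ are bounded together with their derivatives, and $\dot\Psi-s=\rho-s+g=\O_R(1)$. Thus $\|a\|_{1,\infty}\le C_R$ on $[1,\infty)$. We apply Proposition~\ref{prop:nonres} to $2^ka(s)/s$ on each dyadic interval, and obtain
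\[
|\widetilde w(s')-\widetilde w(s)|\le C_R\Big(2^{-k_0}+\int\sum_{k\ge k_0}e_k(z)\,d\mu\Big),\qquad s'\ge s\ge2^{k_0}.
\]
The right hand side tends to zero as $k_0\to\infty$, uniformly over $0$-tight families. The region $z>R$ contributes at most $4\mu(z>R)$ to $\|\nu(s')-\nu(s)\|^2$. This proves the convergence statements. Continuity follows, since $\nu(s)$ depends continuously on $u_0$ for fixed $s$, and convergent sequences are $0$-tight.
\end{proof}

This proves Theorem~\ref{th:all}, except for surjectivity. From now on, we write
\[
n_+=\langle J\nu,\nu\rangle=\lim_{s\to+\infty}n(s),\qquad\ell(s)=n(s)-n_+.
\]
The limit $n_+$ is a continuous function of $u_0\in\Sigma^0$.

\subsection{Data of finite energy}

For $u_0\in\Sigma^{1/2}$, set
\[
\beta(s)=\int(1+z)\min\Big(1,\frac{1+z}{\langle s\rangle}\Big)d\mu\ \ge\ \frac1{\langle s\rangle}.
\]
This function tends to zero at infinity, uniformly over $1/2$-tight families. It is $\O(1/\langle s\rangle)$ if $u_0\in\Sigma^1$.

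\begin{proposition}\label{prop:energy}
Let $u_0\in\Sigma^{1/2}$ with $\int z\,d\mu\le A$. Then $\ell\in C^1$, and for $s\ge0$,
\begin{equation}\label{eq:ell}
\langle s\rangle|\ell(s)|+|\dot\ell(s)|\le C_A,\qquad\Big|\int_s^\infty\ell\Big|\le C_A\beta(s).
\end{equation}
Moreover,
\begin{equation}\label{eq:sumrule}
\int_0^\infty\ell(s)\,ds=-\langle Ku_0,u_0\rangle+\int_{n(0)}^{n_+}m(r)\,dr.
\end{equation}
\end{proposition}

\begin{proof}
Let $\kappa(s)=\langle Ku(s),u(s)\rangle=\int zx\,d\mu$, so that $|\kappa|\le A$. By \eqref{eq:bloch},
\[
\dot n=-2\int zy\,d\mu,\qquad\dot\kappa=-(s+m(n))\dot n.
\]
Set $h(n)=\int_{n_+}^nm(r)dr$, and introduce the energy
\begin{equation}\label{eq:E}
E(s)=s\ell(s)+\kappa(s)+h(n(s)).
\end{equation}
Then $\dot E=\ell$, hence $\partial_s(E/s)=-(\kappa+h(n))/s^2$. Since $E/s\to0$,
\begin{equation}\label{eq:E2}
E(s)=s\int_s^\infty\big(\kappa(t)+h(n(t))\big)\frac{dt}{t^2}.
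\end{equation}
Thus $E$ is bounded, and so is $s\ell(s)$, by \eqref{eq:E}. In particular $h(n)=\O_A(1/\langle s\rangle)$. Next, \eqref{eq:bloch} gives
\begin{equation}\label{eq:x}
s\int_s^\infty x\,\frac{dt}{t^2}=s\int_s^\infty\big(-\dot y+2zp-2gx\big)\frac{dt}{2t^3}.
\end{equation}
The left hand side is bounded by one. After an integration by parts of the term $\dot y$, the right hand side is $\O((1+z)/s)$ for $s\ge1$. Multiplying by $z$ and integrating against $\mu$, we deduce from \eqref{eq:E2} that $|E|\le C_A\beta$. Therefore $\int_s^\infty\ell=-E(s)$, which gives the end of \eqref{eq:ell} and, for $s=0$, \eqref{eq:sumrule}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:energy}, part $1$]
Since $\sF(n)-\sF(n_+)=\sF'(n_+)\ell+\O(\ell^2)$, we have
\begin{equation}\label{eq:tail}
\Big|\int_s^\infty\big(\sF(n(t))-\sF(n_+)\big)dt\Big|\le C_A\beta(s).
\end{equation}
Hence \eqref{eq:as+} holds with
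\begin{equation}\label{eq:omega}
\omega=\exp\Big(i\delta\int_0^\infty\big(\sF(n(t))-\sF(n_+)\big)dt\Big)\nu,
\end{equation}
and $|\omega(\zeta)|=|u_0(\zeta)|$. The state $\omega$ is unique, because \eqref{eq:as+} forces $F(\omega)=\sF(n_+)$.

To obtain the rate, set $\tau=m(n_+)$ and $g_+(t)=g(t-\tau)-\tau$. By Proposition~\ref{prop:energy}, $\|g_+\|_T\le C_A$ and $[g_+]_T\le C_A\beta(T)$ for large $T$. Observe that
\begin{equation}\label{eq:shift}
\varphi(s+\tau,z^2)=\varphi(s,z^2)+\tau s+\tau^2/2+\O(z^2/s).
\end{equation}
It follows that, for large $s$,
\begin{equation}\label{eq:rep}
u(s)=\exp\Big(isM(n_+)-i\int_s^\infty\big(M(n)-M(n_+)\big)dt\Big)\VV_{g_+}(s+\tau)\,\ee^{-i\tau^2J/2}\omega.
\end{equation}
Indeed, for each $\zeta$, both sides solve the same linear equation and have the same asymptotics. We now use \eqref{eq:stab} with $\widetilde g=0$ and $T=s+\tau$, then \eqref{eq:U+}, \eqref{eq:tail} and \eqref{eq:shift}. The remainder in \eqref{eq:as+} is at most $C_A(\beta(s)+\|(1+z^2)u_0\|/s)$, which is $\O(1/s)$ for $u_0\in\Sigma^2$.
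\end{proof}

We record a consequence of Proposition~\ref{prop:nu} and \eqref{eq:tail}:
\begin{equation}\label{eq:unif}
\ee^{-i\Phi(s)-is\delta\sF(n_+)}u(s)\longrightarrow\omega\quad\text{in }\HH^2,\text{ uniformly over $1/2$-tight families}.
\end{equation}
For fixed $s$, the left hand side is continuous in $u_0$. Since $|\omega|=|u_0|$, the map $u_0\mapsto\omega$ is therefore continuous on $\Sigma^\gamma$ for every $\gamma\ge1/2$.

\section{Existence and uniqueness of wave operators}\label{sec:wave}

We need a compactness lemma and a uniqueness lemma, whose proofs are given at the end of the section.

\begin{lemma}\label{lem:proper}
Let $u_0^l\in\Sigma^0$ be a sequence whose states $\nu^l$ converge in $\HH^2$. Then $u_0^l$ has a subsequence which converges in $\HH^2$.
\end{lemma}

\begin{lemma}\label{lem:inj}
The map $u_0\mapsto\omega$ is one-to-one on $\Sigma^{1/2}$.
\end{lemma}

By \eqref{eq:omega}, the components of $\omega$ and $\nu$ differ by complex factors of modulus one. So for data in $\Sigma^{1/2}$, Lemma~\ref{lem:proper} also holds with $\omega^l$ in place of $\nu^l$.

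\begin{proof}[End of the proofs of Theorems~\ref{th:all} and~\ref{th:energy}]
Fix $\xi\in\Sigma^0$. For $N\ge1$ and $\vartheta\in\R$, let $u^{N,\vartheta}$ be the solution equal to $\ee^{i\Phi(N)+i\vartheta J}\xi$ at time $N$. All these solutions have the same measure $\mu$.

The function $\vartheta\mapsto\int_0^Nm(n^{N,\vartheta}(s))ds$ is continuous and bounded, so it has a fixed point. Multiplying the corresponding solution by a suitable constant of modulus one, we get a solution $u^N$ with $\nu^N(N)=\xi$. By the uniformity in Proposition~\ref{prop:nu}, its state $\nu^N$ tends to $\xi$ as $N\to\infty$. By Lemma~\ref{lem:proper} and continuity, $\xi$ is in the range of $u_0\mapsto\nu$. This completes the proof of Theorem~\ref{th:all}.

Now let $\xi\in\Sigma^\gamma$ with $\gamma\ge1/2$. We take instead a fixed point of the bounded continuous function $\vartheta\mapsto Nm(n_+^{N,\vartheta})$. Adjusting the constant phase again, we get a solution $u^N$ for which the left hand side of \eqref{eq:unif} equals $\xi$ at $s=N$. Hence $\omega^N\to\xi$. A subsequence of $u^N(0)$ converges in $\HH^2$, and thus in $\Sigma^\gamma$, by tightness. Its limit has scattering state $\xi$. With Lemma~\ref{lem:inj}, this shows that $u_0\mapsto\omega$ is a continuous bijection of $\Sigma^\gamma$.

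Finally, let $\omega^l\to\omega$ in $\Sigma^\gamma$. The data $u_0^l$ are $\gamma$-tight, so by Lemma~\ref{lem:proper} they are relatively compact in $\Sigma^\gamma$. Their only possible limit point is the preimage of $\omega$. The inverse map is therefore continuous.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:proper}]
Since $|u_0^l|=|\nu^l|$, the sequence is $0$-tight. By \eqref{eq:bloch},
\[
|n^l(s)-n^l(s')|\le2\int\min(1,z|s-s'|)\,d\mu^l,
\]
so the functions $n^l$ are equicontinuous. Along a subsequence, they converge locally uniformly. We can write $\nu^l(s)=\mathcal L^l(s)u_0^l$, where $\mathcal L^l(s)$ is the propagator of the linear equation with potential $tJ+K+\delta\sF(n^l(t))$, followed by the phases in the definition of $\nu^l(s)$. These operators are unitary. For fixed $s$, they converge in operator norm, by Duhamel's formula, so $\mathcal L^l(s)^{-1}\nu^l$ converges. On the other hand,
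\[
\|u_0^l-\mathcal L^l(s)^{-1}\nu^l\|=\|\nu^l(s)-\nu^l\|
\]
tends to zero as $s\to\infty$, uniformly in $l$, by Proposition~\ref{prop:nu}. The subsequence of $u_0^l$ is thus a Cauchy sequence.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:inj}]
Two solutions with the same state $\omega$ share $\mu$, $n_+$, $\tau$ and $h$. We denote by $\Delta$ the difference between quantities attached to them. Constants depend on $\int z\,d\mu$, but not on the large parameter $T$. By Proposition~\ref{prop:energy}, the numbers
\[
a=\sup_{s\ge T}\big(s|\Delta\ell|+|\Delta\dot\ell|\big),\qquad b=\sup_{s\ge T}|\Delta E|
\]
are finite. Since $m\in C^2$ and $\ell=\O(1/s)$, we have $\Delta g=m'(n_+)\Delta\ell+\O(a/s^2)$. Recalling that $\int_s^\infty\ell=-E(s)$, we obtain
\[
\|\Delta g_+\|_{T+\tau}\le Ca,\qquad[\Delta g_+]_{T+\tau}\le C(b+a/T).
\]
The scalar phase in \eqref{eq:rep} does not affect the Bloch vector. So \eqref{eq:stab} yields
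\begin{equation}\label{eq:dB}
\sup_{s\ge T}\big(|\Delta x|+|\Delta y|+|\Delta p|\big)\le C\Big(b+a\min\Big(1,\frac{1+z}T\Big)\Big).
\end{equation}
Multiplying by $z$ and integrating, we get $|\Delta\kappa|+|\Delta\dot\ell|\le C(b+a\beta(T))$ for $s\ge T$. We also have $|\Delta h(n)|\le Ca/T\le Ca\beta(T)$. Then \eqref{eq:E} implies
\[
a\le C\big(b+a\beta(T)\big).
\]
Next, \eqref{eq:dB} and the two sides of \eqref{eq:x} give, for $s\ge T$,
\[
\Big|s\int_s^\infty\Delta x\,\frac{dt}{t^2}\Big|\le C(a+b)\min\Big(1,\frac{1+z}T\Big).
\]
By \eqref{eq:E2}, $b\le C(a+b)\beta(T)$. As $\beta(T)\to0$, the two inequalities force $a=b=0$ for large $T$. By \eqref{eq:rep}, the solutions coincide for large times, hence for all times.
\end{proof}

\section{Optimality of the energy space}\label{sec:sharp}

We prove Theorem~\ref{th:sharp}, working in the original space $\HH^2$. The idea is that a small perturbation at high frequency can carry a fixed amount of energy, and by \eqref{eq:sumrule} it then shifts the phase by a fixed amount.

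Let $j$ be the index given by the assumption, let $f=\delta\sF_j$, and set
\[
\Gamma(s,u_0)=\int_0^s\big(f(n(t))-f(n_+)\big)dt.
\]
For fixed $s$, this is a continuous function of $u_0\in\Sigma^0$. Let $\mathcal D$ be the set of $u_0\in\Sigma^{1/2}$ such that $|n_+|<1$ and $f'(n_+)\ne0$. The values of $n$ with these two properties are dense in $[-1,1]$. Since $n_+=\langle J\omega,\omega\rangle$, and $u_0\mapsto\omega$ is a homeomorphism, $\mathcal D$ is dense in $\Sigma^{1/2}$, hence in $\Sigma^\gamma$. In particular, the closed set $\{|n_+|=1\}$ is nowhere dense in $\Sigma^\gamma$.

Suppose that $|n_+|<1$ and that \eqref{eq:as+} holds. Then $\nu_j\ne0$, and Theorem~\ref{th:all} shows that $\ee^{i\Gamma(s,u_0)}$ converges as $s\to+\infty$. By continuity in $s$, so does $\Gamma(s,u_0)$. Thus $u_0$ belongs to one of the closed sets
\[
\mathcal C_N=\{u_0\in\Sigma^\gamma\ :\ |\Gamma(s,u_0)-\Gamma(N,u_0)|\le1\text{ for all }s\ge N\},\qquad N\in\N.
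\]
It remains to show that these sets have empty interior.

Otherwise, the interior of some $\mathcal C_N$ contains a point $u_0\in\mathcal D$. The spectrum of $K$ is unbounded, and symmetric because $JKJ=-K$. So we can choose $\lambda_l\to+\infty$ and unit vectors $\xi^l$ in the range of ${\bf 1}_{[\lambda_l,\lambda_l+1]}(K)$. Let $a=3/|f'(n_+)|$ and
\[
u_0^l=\frac{u_0+\sqrt{a/\lambda_l}\;\xi^l}{\|u_0+\sqrt{a/\lambda_l}\;\xi^l\|}.
\]
This sequence tends to $u_0$ in $\Sigma^\gamma$, since $\gamma<1/2$. It is bounded in $\Sigma^{1/2}$, and $\langle Ku_0^l,u_0^l\rangle\to\langle Ku_0,u_0\rangle+a$. For any datum in $\Sigma^{1/2}$, \eqref{eq:sumrule} gives
\[
\Gamma(\infty,u_0)=f'(n_+)\Big(\int_{n(0)}^{n_+}m-\langle Ku_0,u_0\rangle\Big)+\int_0^\infty\big(f(n)-f(n_+)-f'(n_+)\ell\big)dt.
\]
Along our sequence, the last integrand converges pointwise, and it is $\O(\langle t\rangle^{-2})$ uniformly, by \eqref{eq:ell}. Therefore
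\[
\Gamma(\infty,u_0^l)\to\Gamma(\infty,u_0)-af'(n_+),\qquad\text{while}\qquad\Gamma(N,u_0^l)\to\Gamma(N,u_0).
\]
Since $u_0$ and $u_0^l$ belong to $\mathcal C_N$ for large $l$, we get $3=a|f'(n_+)|\le2$, a contradiction. \qed

\section{Analysis of the scattering operator}\label{sec:dev}

\subsection{The first order term}

We prove Theorem~\ref{th:dev}. Let $u$ be the solution with incoming state $\alpha$, and $\omega^\lin=S^\lin\alpha$. The superscript ``lin'' refers to $u^\lin=U_+(s)\omega^\lin$. All these vectors have modulus $|\alpha(\zeta)|$, and $\int(1+z)^4d\mu\le C$. We write $\O_k(\epsilon)$ for a matrix bounded by $C\epsilon(1+z)^k$, or a vector bounded by $C\epsilon(1+z)^k|\alpha(\zeta)|$.

The long range phase is absorbed by the time shift $\tau=m(n_+)=\O(\delta)$. Set
\[
w(s)=\ee^{-isM(n_+)}U_+(s+\tau)^{-1}u(s).
\]
By \eqref{eq:shift}, $w(\infty)=\ee^{-i\tau^2J/2}\omega=\omega+\O_0(\delta^2)$. The equation for $w$ reads
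\[
\dot w=i\delta Bw,\qquad B(s)=\ell(s)\sF'(n_+)+\mathcal R(n_+,\ell(s),s+\tau),
\]
where
\[
\mathcal R(n,\ell,t)=U_+(t)^{-1}\big(\sF(n+\ell)-\sF(n)\big)U_+(t)-\ell\,\sF'(n).
\]
Note that $B=\O_0(\langle s\rangle^{-1})$. For $|n|\le1$, $t\ge-C$ and $|\ell|\le C/\langle t\rangle$, Taylor's formula and \eqref{eq:U+} give
\begin{equation}\label{eq:R}
\mathcal R,\ \partial_n\mathcal R=\O_1(\langle t\rangle^{-2}),\qquad\partial_\ell\mathcal R=\O_1(\langle t\rangle^{-1}).
\end{equation}
By \eqref{eq:ell}, $\mathcal B(s):=\int_s^\infty B=\O_1(\langle s\rangle^{-1})$. For the linear solution, the same estimate shows that $\Lambda^+$ converges on $D(K)$. An integration by parts yields
\begin{equation}\label{eq:wexp}
w(s)-w(\infty)=-i\delta\,\mathcal B(s)w(s)+\delta^2\int_s^\infty\mathcal BBw=\O_1\big(|\delta|\langle s\rangle^{-1}\big).
\end{equation}
We have $u_0=U_+(\tau)w(0)$. The linear equation gives $U_+(\tau)=W_++\O_1(|\delta|)$, and also $U_+(\tau)=(1+i\tau K)W_++\O_2(\delta^2)$. Hence $u_0=W_+\omega+\O_1(|\delta|)$, and more precisely
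\begin{equation}\label{eq:u0}
u_0=W_+\omega+i\tau KW_+\omega-i\delta W_+\mathcal B(0)\omega+\O_2(\delta^2).
\end{equation}
By time reversal, $u_0=W_-\alpha+\O_1(|\delta|)$. Consequently,
\[
\omega=\omega^\lin+\O_1(|\delta|),\qquad n_+=n_+^\lin+\O(\delta),\qquad\tau=\delta m^++\O(\delta^2).
\]

We now compare $\mathcal B(0)$ with its linear analogue $W_+^{-1}\Lambda^+W_+$. Let $J_+(t)=U_+(t)^{-1}JU_+(t)$. Since $n(s)=\langle J_+(s+\tau)w(s),w(s)\rangle$, we infer from \eqref{eq:wexp} and \eqref{eq:U+} that
\[
\ell(s)=\big\langle(J_+(s+\tau)-J)w(\infty),w(\infty)\big\rangle+\O\big(\delta\langle s\rangle^{-1}\big)=\ell^\lin(s+\tau)+\O\big(\delta\langle s\rangle^{-1}\big).
\]
By \eqref{eq:R} and the change of variable $t=s+\tau$,
\[
\int_0^\infty\mathcal R(n_+,\ell(s),s+\tau)\,ds=\int_0^\infty\mathcal R(n_+^\lin,\ell^\lin(t),t)\,dt+\O_1(|\delta|).
\]
The other part of $B$ need not be absolutely integrable, but \eqref{eq:sumrule} gives directly $\int_0^\infty\ell=\int_0^\infty\ell^\lin+\O(\delta)$. Thus $\mathcal B(0)=W_+^{-1}\Lambda^+W_++\O_1(|\delta|)$, and \eqref{eq:u0} becomes
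\[
W_+\omega=u_0+i\delta(\Lambda^+-m^+K)W_-\alpha+\O_2(\delta^2).
\]
We apply this formula to $Ju(-s)$, with $-\delta$ in place of $\delta$. Since $JU(-s)J=U(s)$, $JW_+J=W_-$ and $JKJ=-K$, we find
\[
W_-\alpha=u_0-i\delta(\Lambda^-+m^-K)W_-\alpha+\O_2(\delta^2).
\]
Subtracting the last two identities proves Theorem~\ref{th:dev}. \qed

\subsection{The cubic two-level model}

We prove Theorem~\ref{th:formula}. The second assertion follows from the first, because $(-\overline u_2,\overline u_1)$ solves the equation with $-\delta$. So let $\alpha=(1,0)$ and $P=\ee^{-\pi z^2}$. In this subsection, \eqref{eq:bloch} is always taken with $g=0$.

\smallskip
\noindent\emph{Step 1: a formula in the time variable.} Let $\Pi$ be the orthogonal projector onto $\omega^\lin$, and $(x,y,p)$ the Bloch vector of $u^\lin$. The limits of $p$ at $\mp\infty$ are $p_-=1$ and $p_+=2P-1$, by the linear Landau--Zener formula. Put $\ell=p-p_\pm$ on $\R_\pm$. We define a second real solution of \eqref{eq:bloch} by
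\[
\widetilde x+i\widetilde y=2\Xi_{21},\qquad\widetilde p=\tr(J\Xi),\qquad\Xi(s)=U_+(s)\,i[\Pi,J]\,U_+(s)^{-1}.
\]
By \eqref{eq:U+} and its analogue at $-\infty$, we have $\widetilde p=\O(1/|s|)$ at both ends; at $-\infty$ we use that $\alpha$ is an eigenvector of $J$. For the same reasons,
\begin{equation}\label{eq:ends}
\begin{aligned}
x+iy&=\O(1/|s|)&&\text{as }s\to-\infty,\\
\widetilde x+i\widetilde y&=2i(x+iy)+\O(1/s)&&\text{as }s\to+\infty.
\end{aligned}
\end{equation}
Theorem~\ref{th:dev} gives $2|\omega_1|^2-1=\langle J\omega,\omega\rangle=2P-1+\delta I+\O_z(\delta^2)$, with
\begin{equation}\label{eq:I}
I=\int_\R\ell\,\widetilde p\,ds+(p_--p_+)\,z\,\widetilde x(0).
\end{equation}
For $\delta=0$, the identity \eqref{eq:sumrule} is linear in the Bloch vector, so it holds for every solution of \eqref{eq:bloch}. In particular, $z\widetilde x(0)=-\int_0^\infty\widetilde p$.

\smallskip
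\noindent\emph{Step 2: Fourier transform.} Let $\widehat f(k)=\int\ee^{-iks}f(s)ds$, in the sense of tempered distributions. In this step, $(x,y,p)$ is any complex solution of \eqref{eq:bloch}. On $k>0$, with $r=k^2/4$ and $\eta=z^2/2$, the system becomes
\[
\widehat p=\frac{2iz}k\,\widehat y,\qquad\widehat x=\partial_r\widehat y,\qquad\partial_r^2\widehat y+\Big(1-\frac{2\eta}r\Big)\widehat y=0.
\]
The last equation is the Coulomb equation with zero angular momentum. We recall the properties of its standard real solutions $\mathcal F$, $\mathcal G$, and of $H^\pm=\mathcal G\pm i\mathcal F$ \cite[Chapter~33]{DLMF}. As $r\to\infty$, we have $|H^\pm|\to1$ and $\partial_rH^\pm=\pm iH^\pm+o(1)$. As $r\to0$, $\mathcal F=\O(r)$, and $\mathcal G$ has a limit given by
\[
\mathcal G(0)^{-2}=\frac{2\pi\eta}{\ee^{2\pi\eta}-1}=\frac{\pi z^2P}{1-P}.
\]
Since $\ell=p-p_\pm$ belongs to $L^2$, and $ik\widehat\ell=-2z\widehat y+p_--p_+$, the distribution $\widehat y$ is a function, and
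\begin{equation}\label{eq:y0}
2z\,\widehat y(0^+)=p_--p_+.
\end{equation}

By \eqref{eq:U+}, at each end of the real line $x\pm iy$ equals a constant times $\ee^{\mp2i\varphi(s,z^2)}$, up to an error in $L^2$. By non-stationary phase, the Fourier transforms of ${\bf 1}_{s>1}\ee^{-2i\varphi}$ and ${\bf 1}_{s<-1}\ee^{2i\varphi}$ are $\O(1/k)$ as $k\to+\infty$. Since $\widehat x\pm i\widehat y=(\partial_r\pm i)\widehat y$, we obtain two rules.
\begin{itemize}
\item If $x+iy\to0$ as $s\to-\infty$, then $(\partial_r+i)\widehat y\in L^2(k>1)$, so $\widehat y$ is a multiple of $H^-$ on $k>0$.
\item If $x-iy\to0$ as $s\to+\infty$, then $(\partial_r-i)\widehat y\in L^2(k>1)$, so $\widehat y$ is a multiple of $H^+$ on $k>0$.
\end{itemize}

\smallskip
\noindent\emph{Step 3: conclusion.} We return to the two solutions of Step~1, and write $Y$, $\widetilde Y$ for the Fourier transforms of $y$, $\widetilde y$. By \eqref{eq:ends}, the first rule and \eqref{eq:y0}, on $k>0$,
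\[
Y=c\,H^-,\qquad c=\frac{1-P}{z\,\mathcal G(0)}\in\R,\qquad c^2=\pi P(1-P).
\]
By \eqref{eq:y0} again, $\widetilde Y$ is a multiple of $\mathcal F$. By \eqref{eq:ends}, the second rule applies to $(\widetilde x,\widetilde y,\widetilde p)+2i(x,y,p)$, so $\widetilde Y+2iY$ is a multiple of $H^+$. This forces $\widetilde Y=-4c\,\mathcal F$. The values for $k<0$ follow by complex conjugation; in particular, $\widetilde Y$ is real and even.

The function $2z\widetilde Y/k^2$ is integrable. Its inverse Fourier transform is a primitive of $\widetilde p$ which vanishes at infinity. Hence
\[
z\,\widetilde x(0)=-\int_0^\infty\widetilde p=\frac1{2\pi}\int_\R\frac{2z\widetilde Y}{k^2}\,dk.
\]
Also, $\widehat\ell=2iz(Y-Y(0))/k$. Applying Plancherel's theorem in \eqref{eq:I}, the terms containing $Y(0)$ cancel, and we are left with
\[
I=\frac{2z^2}\pi\int_\R Y\widetilde Y\,\frac{dk}{k^2}=-4z^2P(1-P)\int_0^\infty\mathcal F(r)\mathcal G(r)\,\frac{dr}{r^{3/2}}.
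\]
Theorem~\ref{th:formula} now follows from Lemma~\ref{lem:coulomb} below, with $\eta=z^2/2$. \qed

\appendix
\section{An integral of Coulomb functions}

\begin{lemma}\label{lem:coulomb}
For $\eta\ge0$, and $c_j$ as in \eqref{eq:cj},
\[
\int_0^\infty\mathcal F(r)\mathcal G(r)\,\frac{dr}{r^{3/2}}=\frac{\sqrt\pi}4\sum_{j\ge1}\frac{c_j}j\,\frac{j+\eta}{j^2+\eta^2}.
\]
\end{lemma}

\begin{proof}
We use the classical Sturmian expansion of the Coulomb Green function (see e.g.\ \cite{Kh}), and recall its short derivation.

In the closed first quadrant, $H^\pm(r)\sim\ee^{\pm i(r-\eta\ln2r+\sigma_0)}$ at infinity, for some real $\sigma_0$. So $\mathcal FH^+$ is bounded there, and it is $\O(r)$ at the origin. In the integral of $\mathcal FH^+r^{-3/2}$, we may therefore rotate the contour to $r=i\xi/2$, $\xi>0$.

For fixed $\xi>0$, the function
\[
\mathcal K(\xi,\xi')=-2i\,\mathcal F\big(i\min(\xi,\xi')/2\big)\,H^+\big(i\max(\xi,\xi')/2\big)
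\]
belongs to $H^1_0(0,\infty)$. Since $\mathcal G\mathcal F'-\mathcal F\mathcal G'=1$, it is the fundamental solution, with pole at $\xi$, of $-\partial_{\xi'}^2+\frac14+\frac{i\eta}{\xi'}$. The Laguerre functions
\[
\phi_j(\xi)=j^{-1/2}\xi\,\ee^{-\xi/2}L^{(1)}_{j-1}(\xi),\qquad j\ge1,
\]
satisfy $-\phi_j''+\phi_j/4=j\phi_j/\xi$, and form an orthonormal basis of $L^2(d\xi/\xi)$. Hence they also form an orthogonal basis of $H^1_0(0,\infty)$, with the norm $(\int|\phi'|^2+|\phi|^2/4)^{1/2}$. The coefficients of $\mathcal K(\xi,\cdot)$ are $\phi_j(\xi)/(j+i\eta)$, and its expansion converges in $H^1_0$, so also pointwise. Thus $\mathcal K(\xi,\xi)=\sum_j\phi_j(\xi)^2/(j+i\eta)$, and
\[
\int_0^\infty\mathcal FH^+\frac{dr}{r^{3/2}}=\frac{1+i}2\int_0^\infty\mathcal K(\xi,\xi)\frac{d\xi}{\xi^{3/2}}=\frac{1+i}2\sum_{j\ge1}\frac1{j+i\eta}\int_0^\infty\phi_j^2\,\frac{d\xi}{\xi^{3/2}}.
\]
The generating function of Laguerre polynomials gives $L^{(1)}_{j-1}=\sum_{l<j}b_{j-1-l}L_l^{(1/2)}$. The polynomials $L_l^{(1/2)}$ are orthogonal for the weight $\xi^{1/2}\ee^{-\xi}$, with squared norms $\Gamma(l+\frac32)/l!=\frac{\sqrt\pi}2(2l+1)b_l$. So the last integral equals $\sqrt\pi\,c_j/(2j)$. Since $b_l\sim(\pi l)^{-1/2}$, we have
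\begin{equation}\label{eq:cjas}
c_j\sim2\pi^{-3/2}\sqrt j\,\ln j,
\end{equation}
which justifies the termwise integration. Taking real parts concludes the proof.
\end{proof}

For $\eta=0$ we have $\mathcal F=\sin$ and $\mathcal G=\cos$, and the integral equals $\sqrt\pi$. The series in Theorem~\ref{th:formula} therefore tends to $2$ as $z\to0$. Its behavior as $z\to\infty$ follows from \eqref{eq:cjas}, by comparison with the integral $\int_0^\infty t^{-1/2}(1+t)(1+t^2)^{-1}dt=\pi\sqrt2$.

\end{document}
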